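\documentclass[10pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newenvironment{example}{\smallskip\refstepcounter{theo}\noindent\textbf{Example \thetheo~}}{\smallskip}
\newenvironment{proof}[1][]{\noindent\textbf{Proof#1. }}{$\Box$\medskip}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sS}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\aA}{\mathfrak{a}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}

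\title{Modules induced from epimorphic subgroups\\ are finite-dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected complex linear algebraic group. A closed subgroup $H\subset G$ is epimorphic if every regular function on $G/H$ is constant. We say that $H$ is of finite type if every homogeneous vector bundle on $G/H$ has a finite-dimensional space of sections. Subgroups of finite type are epimorphic. The converse, a problem going back to F.~Bien and A.~Borel, was known under additional hypotheses on $H$. We prove it for all $G$ and $H$. For reductive $G$ we also show that the highest weights occurring in an induced module are bounded linearly in terms of the inducing weight.
\end{abstract}

\section{Introduction}

Let $G$ be a connected linear algebraic group over $\CC$ and let $H\subset G$ be a closed subgroup. For a finite-dimensional rational $H$-module $W$, the \emph{induced module} $\Ind_H^GW$ consists of the regular maps $F:G\to W$ with $F(gh)=h^{-1}F(g)$ for $h\in H$. It is the space of sections of the vector bundle $G\times_HW$ over $G/H$. The subgroup $H$ is \emph{epimorphic} if $\CC[G/H]=\CC$. We call $H$ a subgroup \emph{of finite type} if $\dim\Ind_H^GW<\infty$ for all $W$. Parabolic subgroups have both properties because $G/H$ is then complete, but most epimorphic subgroups are not parabolic.

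Epimorphic subgroups were studied by F.~Bien and A.~Borel \cite{BB1,BB2}, and then by Bien, Borel and J.~Koll\'ar \cite{BBK}. A main problem of \cite{BB2,BBK} is to decide whether an epimorphic subgroup is of finite type. These papers give a positive answer under additional hypotheses: for instance when $G/H$ has a completion whose boundary has codimension at least two, when $G/H$ contains sufficiently many complete rational curves, or when $H$ is normalized by a maximal torus. See \cite[\S 23]{Gr} and \cite{Ar} for accounts. Completions with small boundary need not exist, as a consequence of Nagata's counterexample to Hilbert's fourteenth problem. As far as we know, the general problem has remained open, even for semisimple $G$.

We prove that every epimorphic subgroup is of finite type (Theorem \ref{thMain}). For reductive $G$ we obtain a sharper statement, a linear bound on highest weights. It also follows that, for an arbitrary closed subgroup $H$, all induced modules are finitely generated over $\CC[G/H]$ as soon as this algebra is finitely generated. The results hold in characteristic zero. Our argument uses Hermitian forms and leaves the problem in positive characteristic open.

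The strategy has a parallel in T.~Milev's work \cite{Mi} on root Fernando--Kac subalgebras, where finiteness of multiplicities is governed by a cone condition. That paper rests on an alternative. Either a linear functional separates two sets of roots, and then it defines a parabolic subalgebra, or the roots satisfy a relation with positive coefficients. A relation is then evaluated on vectors annihilated by the nilradical, by means of the identity $e_\beta f_\beta v=h_\beta v$. Our proof has two analogous steps, with arbitrary nilpotent elements $x_j$ in place of root vectors and with $\sum_j[x_j,x_j^*]$ in place of a positive combination of coroots. The two sides of the alternative exchange their roles: here the parabolic obstructs finite type, and the relation implies it. No result of \cite{Mi} is used.

The proof has two parts. In section \ref{secSufficient} we define generating balanced relations and show that a subgroup which admits one is of finite type. In section \ref{secExistence} we construct such a relation for every connected solvable epimorphic subgroup, provided that the unipotent radical of $G$ is commutative. A trace argument in section \ref{secProof} removes this proviso.

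Two further ideas are taken from elsewhere. The passage from closed orbits to relations is the minimal vector argument of G.~Kempf and L.~Ness \cite{KN}; instability theory was applied to observable and epimorphic subgroups by A.~Sukhanov \cite{Su} and A.~Petukhov \cite{Pe}. The estimates of section \ref{secSufficient} are a homogeneous analogue of the subelliptic estimates of C.~D.~Hill and M.~Nacinovich \cite{HN} for CR manifolds whose Levi forms have trace zero.

\section{Preliminaries}

We work over $\CC$. Subgroups of algebraic groups are closed, modules are rational, and $G$ is connected. Lie algebras are denoted by the corresponding German letters. The Lie algebra $\gG$ acts on $\CC[G]$ by differentiating right translations. For a character $\chi$ of $H$ we put
\[
I_H(\chi):=\{F\in\CC[G]~|~F(gh)=\chi(h)F(g)\text{ for all }g\in G,\ h\in H\}.
\]
This is the module induced from $\chi^{-1}$. We fix a Borel subgroup $B_H$ of the identity component $H^\circ$ and write $B_H=S\ltimes U$, where $S$ is a torus and $U$ is unipotent. Characters of $B_H$ are identified with elements of the character lattice $X(S)$, and with their differentials.

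If $G$ is reductive, we fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. We write $V_\lambda$ for the simple module with highest weight $\lambda\in X(T)$ and $v_\lambda$ for a highest weight vector. Norms $|\cdot|$ on $X(T)_\RR$ and $X(S)_\RR$ are fixed. A maximal compact subgroup $K\subset G$ determines anti-involutions $*$ of $G$ and $\gG$, which act as the Hermitian adjoint in every module with a $K$-invariant form. Hermitian forms are linear in the first argument.

\begin{lemma}\label{leBasic}~
\begin{itemize}
\item[(a)] $H$ is epimorphic if and only if $V^H=V^G$ for every finite-dimensional $G$-module $V$. In this case the image of $H$ in any quotient group of $G$ is epimorphic, and $H$ lies in no proper subgroup $G'$ with $G/G'$ affine.
\item[(b)] If $H$ is epimorphic, so is $B_H$.
\item[(c)] If $\dim I_{B_H}(\chi)<\infty$ for all $\chi\in X(S)$, then $H$ is of finite type.
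\end{itemize}
\end{lemma}
\begin{proof}
The first claim of (a) follows by considering matrix coefficients, and the other two are immediate. Since $H^\circ/B_H$ is complete and connected, $\CC[G]^{B_H}=\CC[G]^{H^\circ}$. This algebra is a domain integral over $\CC[G]^H$, which gives (b). For (c), note that $\Ind_H^GW\subset\Ind_{B_H}^GW$, that $W$ has a $B_H$-stable filtration with one-dimensional quotients, and that induction is left exact.
\end{proof}

Let $J$ be a connected real Lie group and let $\mathcal X$ be a finite set which generates its Lie algebra. For $g\in J$, let $\ell(g)$ be the infimum of $\sum|t_i|$ over all factorizations $g=\exp(t_1X_1)\cdots\exp(t_pX_p)$ with $X_i\in\mathcal X$. The Chow--Rashevskii theorem (see \cite[Chapter 2]{Mo}) says that $\ell$ is finite and that $\ell(g)\to0$ as $g\to1$. In particular $\ell$ is bounded on compact sets.

\begin{lemma}\label{leChow}
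Let $\pi$ be a unitary representation of $J$ and let $F$ be a smooth vector. Then $\|\pi(g)F-F\|\leq\ell(g)\max_{X\in\mathcal X}\|XF\|$ for all $g\in J$.
\end{lemma}
\begin{proof}
By unitarity, $\|\pi(\exp tX)F-F\|\leq|t|\,\|XF\|$, and the function $g\mapsto\|\pi(g)F-F\|$ is subadditive.
\end{proof}

\section{Statement of the result}

\begin{defi}\label{defConditions}
Let $G$ be reductive.
\begin{itemize}
\item[(a)] \emph{Cone condition.} Let $\Gamma$ be the set of pairs $(\lambda,\chi)$ such that $B_H$ acts by $\chi$ on some non-zero vector of $V_\lambda$. Let $\Cone(G,H)$ be the closure of $\RR_{\geq0}\Gamma$ in $X(T)_\RR\times X(S)_\RR$. The cone condition holds if $\Cone(G,H)\cap(X(T)_\RR\times\{0\})=\{0\}$.
\item[(b)] \emph{Relation condition.} This condition holds if there exist a maximal compact subgroup $K\subset G$ containing the maximal compact subgroup of $S$, and elements $x_1,\dots,x_m$ spanning $\uu$, such that $\sum_j[x_j,x_j^*]\in\sS$ and such that $\sS$, the $x_j$ and the $x_j^*$ generate $\gG$.
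\end{itemize}
\end{defi}
\textbf{Remark.} By compactness, the cone condition is equivalent to the existence of a constant $C$ with $|\lambda|\leq C|\chi|$ on $\Gamma$. With $\Gamma$ in place of $\Cone(G,H)$, it would merely restate that $H$ is epimorphic.

\begin{theo}\label{thMain}
Let $H$ be a closed subgroup of a connected complex linear algebraic group $G$. Then $H$ is epimorphic if and only if it is of finite type. If $G$ is reductive, these properties are also equivalent to the cone condition, and to the relation condition.
\end{theo}

The proof is given in section \ref{secProof}. Induction commutes with extension of the base field, so the first assertion holds over every field of characteristic zero.

\begin{corollary}\label{corMain}~
\begin{itemize}
\item[(a)] For any closed subgroup $H\subset G$ and any finite-dimensional $H$-module $W$, the $\CC[G/H]$-module $\Ind_H^GW$ embeds in a free module of finite rank. In particular it is finitely generated whenever the algebra $\CC[G/H]$ is.
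\item[(b)] If $G$ is reductive and $H$ is epimorphic, then $\dim I_H(\chi^t)=O(t^{\dim G/H})$ as $t\to\infty$, for every character $\chi$ of $H$.
\end{itemize}
\end{corollary}

If $U$ is normalized by a maximal torus containing $S$, one may try multiples of root vectors for the $x_j$. Then $\sum_j[x_j,x_j^*]$ is a positive combination of coroots, as in the following example.

\begin{example}
Let $G=\mathrm{SL}(3)$, $\uu=\CC E_{12}+\CC E_{13}$ and $H=SU$. If $\sS$ is spanned by $\diag(2,-1,-1)=[E_{12},E_{21}]+[E_{13},E_{31}]$, the relation condition holds. If $\sS$ is spanned by $\diag(1,0,-1)$, then $\diag(1,-2,1)$ is orthogonal to $\sS$ and has non-negative eigenvalues on $\uu$. It defines a parabolic subgroup which contains $H$, and $H$ fixes the corresponding highest weight vector.
\end{example}

The first case belongs to a family which is defined without reference to roots.

\begin{example}
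Let $P_n$ be the space of forms of degree $n$ in $z_1,\dots,z_r$, with the Hermitian form for which $\partial/\partial z_j$ is adjoint to $z_j$. Let $x_j$ be the operator on $P_{n+1}\oplus P_n$ which multiplies $P_n$ by $z_j$ and annihilates $P_{n+1}$. Then $h_0:=\sum_j[x_j,x_j^*]$ acts by $n+1$ on $P_{n+1}$ and by $-(n+r)$ on $P_n$. The connected group $H$ with Lie algebra $\CC h_0+\sum_j\CC x_j$ is therefore of finite type in the reductive group generated by $H$ and $H^*$.
\end{example}

\section{A sufficient condition for finite type}\label{secSufficient}

Throughout this section $G=G_0\ltimes A$, where $G_0$ is connected reductive and $A$ is a finite-dimensional $G_0$-module. We assume that $H=S\ltimes U$ is connected and solvable, with $S\subset G_0$, and we write $I(\chi)$ for $I_H(\chi)$.

\subsection{Balanced relations}

Choose a maximal compact subgroup $K\subset G_0$ containing the maximal compact subgroup of $S$, and a $K$-invariant Hermitian form on $A$. Writing elements of $G$ as $g_0z$ with $g_0\in G_0$ and $z\in A$, we identify $\CC[G]$ with $\CC[G_0]\otimes\CC[A]$. Under right translation $G_0$ acts on both factors, and $a\in A\subset\gG$ acts as the directional derivative $\partial_a$ on the second factor.

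We give $\CC[G_0]$ the scalar product of $L^2(K)$, and $\CC[A]$ the scalar product of the Gaussian probability measure with density proportional to $e^{-\|z\|^2}$. The completion of $\CC[G]$ is then $L^2(K)\,\widehat\otimes\,\mathcal F$, where $\mathcal F$ is the Fock space of $A$. The adjoint of $y\in\gG_0$ is $y^*$, and the adjoint $\partial_a^*$ is multiplication by $\langle z,a\rangle$. We have
\begin{equation}\label{eqCommutators}
[y,\partial_a]=\partial_{ya},\qquad[\partial_a,\partial_b^*]=\langle a,b\rangle .
\end{equation}
Thus
\[
\jj_\CC:=\gG_0\oplus\{\partial_a\}_{a\in A}\oplus\{\partial_a^*\}_{a\in A}\oplus\CC\cdot1
\]
is a $*$-stable Lie algebra of operators on $\CC[G]$ which contains $\gG$. Its skew-adjoint part $\jj$ is the Lie algebra of the semidirect product $J$ of $K$ with the Heisenberg group of $A$. The action of $\jj$ is the differential of a unitary representation $\pi$ of $J$ on $L^2(K)\,\widehat\otimes\,\mathcal F$, for which the elements of $\CC[G]$ are smooth vectors. In this representation the Heisenberg group acts on $\mathcal F$ through the Weyl operators $W(a)=\exp(\partial_a-\partial_a^*)$; see \cite[Chapter 1]{Fo}.

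\begin{defi}\label{defBalanced}
A \emph{balanced relation} for $H$ consists of $K$ and a form on $A$ as above, together with elements $x_1,\dots,x_m$ spanning $\uu$, such that
\begin{equation}\label{eqRelation}
\sum_{j=1}^m[x_j,x_j^*]=h_0+\kappa\cdot1,\qquad h_0\in\sS,\quad\kappa\in\RR .
\end{equation}
The relation is \emph{generating} if $\sS$, the $x_j$, the $x_j^*$ and $1$ generate $\jj_\CC$.
\end{defi}

For $A=0$ one has $\kappa=0$, and the existence of a generating balanced relation is the relation condition.

\begin{prop}\label{propFinite}
If $H$ admits a generating balanced relation, then $\dim I(\chi)<\infty$ for all $\chi$.
\end{prop}
\begin{proof}
Let $F\in I(\chi)$. Then $x_jF=0$, and $sF=\chi(s)F$ for $s\in\sS$. Evaluating (\ref{eqRelation}) on $F$ gives
\begin{equation}\label{eqEvaluate}
\sum_j\|x_j^*F\|^2=\sum_j\langle[x_j,x_j^*]F,F\rangle=(\chi(h_0)+\kappa)\|F\|^2 .
\end{equation}
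Let $\mathcal X\subset\jj$ consist of the elements $x_j-x_j^*$ and $i(x_j+x_j^*)$, a basis of $\sS\cap\kk$, and $i\cdot1$. This set generates $\jj$. By (\ref{eqEvaluate}) there is a constant $C_\chi$ such that $\|XF\|\leq C_\chi\|F\|$ for all $X\in\mathcal X$ and $F\in I(\chi)$. Lemma \ref{leChow} now gives a neighbourhood $\Omega$ of $1$ in $J$ such that
\[
\|\pi(g)F-F\|\leq\tfrac12\|F\|\qquad\text{for all }g\in\Omega,\ F\in I(\chi).
\]

Choose non-negative smooth functions $\varphi_1$ on $K$ and $\varphi_2$ on $A$, of integral $1$ and with sufficiently small compact supports around the identity. Put
\[
Q_1:=\int_K\varphi_1(k)\pi(k)\,dk,\qquad Q_2:=\int_A\varphi_2(a)W(a)\,da,\qquad Q:=Q_1(1\otimes Q_2).
\]
Then $\|QF-F\|\leq\frac12\|F\|$ on $I(\chi)$, so $Q$ is bounded below on $I(\chi)$.

It remains to see that $Q$ is compact. Let $p_d$ be the orthogonal projection of $\mathcal F$ onto the polynomials of degree at most $d$. The operator $Q_2$ is the Weyl transform of a square integrable function, so it is Hilbert--Schmidt on $\mathcal F$ (\cite[Chapter 1]{Fo}). Hence $Q$ is the norm limit of the operators $Q_1(1\otimes p_d)(1\otimes Q_2)$. Each of these is compact, because $Q_1$ acts on $L^2(K)\otimes p_d\mathcal F$ as an integral operator with a smooth matrix-valued kernel. A compact operator can be bounded below only on a finite-dimensional subspace.
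\end{proof}

\subsection{A linear bound in the reductive case}

In this subsection $A=0$, so that $G$ is reductive, and we fix a generating balanced relation for $H$. Write $x_j=X_j+iY_j$ with $X_j,Y_j\in\kk$. We regard elements of $\gG$ as complex left invariant vector fields on $K$. The complex conjugate of $x_j$ is then $\bar x_j=X_j-iY_j=-x_j^*$. Integrals and norms refer to the Haar probability measure of $K$.

The next lemma extends (\ref{eqEvaluate}) to fractional powers of $|F|$.

\begin{lemma}\label{lePower}
There is a constant $C_1>0$ with the following property. For all $\chi$, all $F\in I(\chi)$ and all $\delta>0$, the function $\psi:=|F|^\delta$ on $K$ and its mean $\mu:=\int\psi$ satisfy
\[
\|\psi-\mu\|^2\leq C_1\delta|\chi|\,\|\psi\|^2 .
\]
\end{lemma}
\begin{proof}
Put $\rho:=|F|^2$ and $e:=\sum_j|\bar x_jF|^2$. From $x_jF=0$ and $\bar x_j\bar F=0$ we get $\bar x_j\rho=\bar F\,\bar x_jF$. Moreover $\sum_jx_j\bar x_jF=-\sum_j[x_j,x_j^*]F=-\chi(h_0)F$. Therefore
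\[
\sum_j|\bar x_j\rho|^2=\rho e,\qquad\sum_jx_j\bar x_j\rho=e-\chi(h_0)\rho .
\]
Let $\eps>0$ and $\tau:=\rho+\eps$. The function $\sum_jx_j(\tau^{\delta-1}\bar x_j\rho)$ has integral zero. Expanding it, we find
\[
\int\tau^{\delta-2}(\eps+\delta\rho)\,e=\chi(h_0)\int\tau^{\delta-1}\rho .
\]
It follows that $\delta\int\tau^{\delta-2}\rho e\leq|\chi(h_0)|\int\tau^\delta$. The function $\psi_\eps:=\tau^{\delta/2}$ is real and smooth, and it satisfies
\[
\sum_j\left(\|X_j\psi_\eps\|^2+\|Y_j\psi_\eps\|^2\right)=\frac{\delta^2}4\int\tau^{\delta-2}\rho e\leq\frac\delta4|\chi(h_0)|\,\|\psi_\eps\|^2 .
\]
It is also annihilated by $\sS\cap\kk$. The $X_j$, the $Y_j$ and a basis of $\sS\cap\kk$ generate $\kk$, so we may apply Lemma \ref{leChow} to the right regular representation $\pi$ of $K$. As $\ell$ is bounded on $K$, we obtain $\|\pi(k)\psi_\eps-\psi_\eps\|^2\leq C_1\delta|\chi|\,\|\psi_\eps\|^2$ for all $k\in K$, with $C_1$ depending only on the relation and on the chosen norm. Average over $k$ and let $\eps\to0$.
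\end{proof}

Let $\mathcal B=G/B$, with its $K$-invariant probability measure and its base point $b_0$. Give $V_\lambda$ a $K$-invariant form with $\|v_\lambda\|=1$. For $b=gB$, let $w_b$ be a unit vector in the line $\CC gv_\lambda$. The Iwasawa cocycle
\[
\sigma_\lambda(g,b):=\log\|gw_b\|,\qquad g\in G,\quad b\in\mathcal B,
\]
is continuous in $(g,b)$ and additive in $\lambda$. We extend it linearly to all $\lambda\in X(T)_\RR$.

\begin{lemma}\label{leCocycle}
There exist $c>0$, elements $h_1,\dots,h_p\in H$ and non-empty open sets $O_1,\dots,O_p\subset\mathcal B$ with the following property. For every $\lambda\in X(T)_\RR$ there is an index $i$ such that $|\sigma_\lambda(h_i^*,b)|\geq c|\lambda|$ for all $b\in O_i$.
\end{lemma}
\begin{proof}
By continuity and the compactness of the unit sphere, it suffices to find, for each $\lambda\neq0$, some $h\in H$ and $b\in\mathcal B$ with $\sigma_\lambda(h^*,b)\neq0$. The set
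\[
G_\lambda:=\{g\in G~|~\sigma_\lambda(g,b)=0\text{ for all }b\in\mathcal B\}
\]
is a subgroup, because $\sigma_\lambda(gg',b)=\sigma_\lambda(g,g'b)+\sigma_\lambda(g',b)$. It contains $K$, and it is $*$-stable because $g^*\in KgK$. If it contained $H^*$, it would contain the group generated by $H$ and $H^*$. This group is $G$, since the relation is generating. But $\sigma_\lambda(t,b_0)$ does not vanish for all $t\in T$, so $G_\lambda\neq G$.
\end{proof}

\begin{prop}\label{propLinear}
There is a constant $C$ such that $|\lambda|\leq C|\chi|$ for all $(\lambda,\chi)\in\Gamma$.
\end{prop}
\begin{proof}
Take $c$, $h_i$ and $O_i$ from Lemma \ref{leCocycle}. Each $h_i^*$ acts on $\mathcal B$ by a diffeomorphism. So we can fix $\theta\in(0,\frac12]$ such that, for every measurable $E\subset\mathcal B$ of measure at most $8\theta$ and for every $i$, the set $O_i$ is not covered by $E$ and $(h_i^*)^{-1}E$.

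Let $v\in V_\lambda$ be a non-zero vector on which $H$ acts by $\chi$. The function $F(g):=\langle gv,v_\lambda\rangle$ is a non-zero element of $I(\chi)$. For $k\in K$ we have $|F(k)|=f(k^{-1}b_0)$, where $f(b):=|\langle v,w_b\rangle|$. The equality $\langle hv,w_b\rangle=\langle v,h^*w_b\rangle$ gives
\begin{equation}\label{eqCocycle}
|\chi(h)|\,f(b)=e^{\sigma_\lambda(h^*,b)}f(h^*b),\qquad h\in H,\quad b\in\mathcal B .
\end{equation}

Let $\delta>0$ satisfy $C_1\delta|\chi|\leq\theta$, and let $\mu>0$ be the mean of $f^\delta$. Since $\|f^\delta\|^2=\mu^2+\|f^\delta-\mu\|^2$, Lemma \ref{lePower} yields $\|f^\delta-\mu\|^2\leq2\theta\mu^2$. By Chebyshev's inequality, the set
\[
E:=\{b\in\mathcal B~|~|f(b)^\delta-\mu|>\mu/2\}
\]
has measure at most $8\theta$. Choose $i$ for $\lambda$ as in Lemma \ref{leCocycle}, and then $b\in O_i$ with $b\notin E$ and $h_i^*b\notin E$. The ratio of $f(b)^\delta$ and $f(h_i^*b)^\delta$ lies between $\frac13$ and $3$. Hence (\ref{eqCocycle}) implies
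\[
c|\lambda|\leq|\sigma_\lambda(h_i^*,b)|\leq\big|\log|\chi(h_i)|\big|+\frac{\log3}\delta .
\]
The term $\log|\chi(h_i)|$ is linear in $\chi$. If $\chi\neq0$, take $\delta=\theta/(C_1|\chi|)$. If $\chi=0$, let $\delta\to\infty$.
\end{proof}

\section{Existence of balanced relations}\label{secExistence}

\subsection{Reductive groups}

Let $G_0$ be connected reductive. Fix a faithful representation, and let $(x,y):=\mathrm{tr}(xy)$ be its trace form on $\gG_0$. This form is integer valued and positive definite on the cocharacter lattice of any torus. For a cocharacter $\eta$, let $P(\eta)$ be the parabolic subgroup whose Lie algebra is the sum of the non-negative weight spaces of $\eta$.

The following lemma parallels the alternative between a separating functional and a positive relation among roots.

\begin{lemma}\label{leAlternative}
Let $S\subset G_0$ be a torus and let $y_1,\dots,y_m\in\gG_0$ each lie in a weight space of $S$. Then at least one of the following holds.
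\begin{itemize}
\item[(a)] There is a non-trivial cocharacter $\eta$ of $G_0$, commuting with $S$ and orthogonal to $\sS$, such that all $y_j$ lie in the Lie algebra of $P(\eta)$.
\item[(b)] There is a maximal compact subgroup $K\subset G_0$, containing the maximal compact subgroup of $S$, for which $\sum_j[y_j,y_j^*]\in\sS$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ be the centralizer of $S$, and let $\mm'$ be the orthogonal complement of $\sS$ in $\mm$. Then $\mm'$ is the sum of $[\mm,\mm]$ and of a central subalgebra spanned by cocharacters. So it is the Lie algebra of a connected reductive subgroup $M'\subset M$. Consider the $M'$-orbit of $Y=(y_1,\dots,y_m)$ in $\gG_0^{\oplus m}$.

Suppose that this orbit is not closed. By the Hilbert--Mumford theorem \cite[Theorem 1.4]{Ke}, there is a cocharacter $\eta$ of $M'$ such that $\lim_{t\to0}\eta(t)Y$ exists and lies outside the orbit. This $\eta$ satisfies (a).

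Suppose that the orbit is closed. Choose any maximal compact subgroup $K_0$ containing the maximal compact subgroup of $S$, and let $*$ refer to $K_0$. Then $\sS$, $\mm$ and $\mm'$ are $*$-stable, and $(x,y^*)$ is a positive definite Hermitian form on $\gG_0$. The associated norm attains its minimum on the orbit at some point $(y_j')=\Ad(g)Y$ with $g\in M'$. Differentiating in the direction of $z=z^*\in\mm'$, we get
\[
0=\sum_j([z,y_j'],y_j'^*)=\Big(z,\sum_j[y_j',y_j'^*]\Big).
\]
Such elements $z$ span $\mm'$. The vectors $y_j'$ and $y_j'^*$ have opposite $S$-weights, so $\sum_j[y_j',y_j'^*]$ lies in $\mm$. Being orthogonal to $\mm'$, it lies in $\sS$. Since $g$ centralizes $S$, the group $K:=g^{-1}K_0g$ satisfies (b).
\end{proof}

\begin{prop}\label{propReductive}
Let $H_0=S\ltimes U_0$ be a connected solvable epimorphic subgroup of $G_0$, and let $y_1,\dots,y_m$ span $\uu_0$ and each lie in a weight space of $S$. Then case (b) of Lemma \ref{leAlternative} holds, and $\sS$, the $y_j$ and the $y_j^*$ generate $\gG_0$.
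\end{prop}
\begin{proof}
Suppose that case (a) holds. Then $H_0\subset P(\eta)$. A positive multiple of the linear form $(\eta,\cdot)$ is a non-zero dominant weight which extends to a character of $P(\eta)$. The group $P(\eta)$ acts by this character on a highest weight vector of a non-trivial simple $G_0$-module. The character is trivial on $U_0$, which is unipotent, and on $S$, which is orthogonal to $\eta$. So $H_0$ fixes a vector which $G_0$ does not fix. This contradicts Lemma \ref{leBasic}(a), and therefore case (b) holds.

The connected algebraic groups $H_0$ and $H_0^*$ generate an algebraic group $G'$, whose Lie algebra is generated by $\sS$, the $y_j$ and the $y_j^*$. Being $*$-stable, $G'$ is reductive, so $G_0/G'$ is affine. Lemma \ref{leBasic}(a) gives $G'=G_0$.
\end{proof}

\subsection{Groups with commutative unipotent radical}

\begin{prop}\label{propAbelian}
Let $G=G_0\ltimes A$ be as in section \ref{secSufficient}. Every connected solvable epimorphic subgroup $H\subset G$ has a conjugate which admits a generating balanced relation.
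\end{prop}
\begin{proof}
After conjugation we have $H=S\ltimes U$ with $S\subset G_0$. Choose a basis $x_1,\dots,x_m$ of $\uu$ consisting of $S$-weight vectors, and write $x_j=y_j+a_j$ with $y_j\in\gG_0$ and $a_j\in A$. Then $y_j$ and $a_j$ lie in weight spaces of the same weight. The image of $H$ in $G_0$ is epimorphic. Proposition \ref{propReductive} provides $K$ such that $h_0:=\sum_j[y_j,y_j^*]\in\sS$ and such that $\sS$, the $y_j$ and the $y_j^*$ generate $\gG_0$. Fix a $K$-invariant form on $A$.

We first obtain the relation. Conjugation by $b\in A^S$ fixes $S$ and replaces $a_j$ by $a_j-y_jb$. We choose $b$ so as to minimize $\sum_j\|a_j-y_jb\|^2$, and replace $H$ by the corresponding conjugate. Now $\sum_jy_j^*a_j$ is orthogonal to $A^S$. It also has $S$-weight zero, so it vanishes. By (\ref{eqCommutators}),
\[
\sum_j[\partial_{a_j},y_j^*]=-\partial_{\sum_jy_j^*a_j}=0 .
\]
Taking adjoints gives $\sum_j[y_j,\partial_{a_j}^*]=0$. Therefore
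\[
\sum_j[x_j,x_j^*]=h_0+\sum_j\|a_j\|^2\cdot1,
\]
which is a balanced relation.

We now show that this relation is generating. Identify $\jj_\CC/\CC$ with $\gG_0\ltimes E$, where $E=\{\partial_a\}\oplus\{\partial_a^*\}$ is a rational $G_0$-module. Let $\qq\subset\gG_0\ltimes E$ be the subalgebra generated by $\sS$, the $x_j$ and the $x_j^*$. It maps onto $\gG_0$, so $E_1:=\qq\cap E$ is a submodule of $E$, and $E_1$ is $*$-stable. Put $A_1:=\{a\in A~|~\partial_a\in E_1\}$. If $A_1=A$, then $E_1=E$ and we are done.

Suppose that $A_1\neq A$. The algebra $\qq/E_1$ is the graph of a cocycle $\gG_0\to E/E_1$. Compose this cocycle with an equivariant projection of $E/E_1$ onto its submodule $A/A_1$. The result is a cocycle $\gamma:\gG_0\to A/A_1$ with
\[
\gamma(\sS)=0,\qquad\gamma(y_j)=a_j+A_1 .
\]
As $\gG_0$ is reductive and $A/A_1$ is semisimple, $\gamma(y)=yb+\varphi(y)$ for some $b\in A/A_1$ and some linear map $\varphi:\gG_0/[\gG_0,\gG_0]\to(A/A_1)^{\gG_0}$. Projecting the equality $\gamma(\sS)=0$ onto the invariants, we get $\varphi(\sS)=0$, and hence $\sS b=0$. The image of $S$ in the torus $G_0/[G_0,G_0]$ is epimorphic, so it is the whole torus. Thus $\varphi=0$ and $a_j+A_1=y_jb$ for all $j$.

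Conjugation by $b$ therefore moves the image of $H$ in $G_0\ltimes(A/A_1)$ into $G_0$. This is a proper subgroup with affine quotient, contrary to Lemma \ref{leBasic}(a).
\end{proof}

\section{Proof of Theorem \ref{thMain}}\label{secProof}

One more lemma is needed to handle a non-commutative unipotent radical.

\begin{lemma}\label{leTrace}
Let $R$ be a unipotent group and let $A\subset R$ be a central subgroup with $\aA\subset[\rr,\rr]$. If $I$ is a rational $R$-module with $\dim I^A<\infty$, then $\dim I<\infty$.
\end{lemma}
\begin{proof}
Choose a linear projection $p:I\to I^A$. The map which sends $v$ to the function $a\mapsto p(av)$ is a homomorphism of $A$-modules $I\to I^A\otimes\CC[A]$. Its kernel has no non-zero invariants, so it is zero.

Let $\mathcal O$ be the completion of the symmetric algebra of $\aA$ at the ideal generated by $\aA$. As $\aA$ acts locally nilpotently, $\mathcal O$ acts on $I$ and on $\CC[A]$, and the dual of $\CC[A]$ is a free $\mathcal O$-module of rank one. The full dual $D$ of $I$ is thus a finitely generated $\mathcal O$-module. Since $A$ is central, $\rr$ acts on $D$ by $\mathcal O$-linear maps.

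Let $\mathfrak p$ be a prime ideal in the support of $D$, with residue field $\mathbb F$. Then $D\otimes_{\mathcal O}\mathbb F$ is a non-zero finite-dimensional vector space over $\mathbb F$. An element $a\in\aA$ acts on it both as a scalar and as a sum of commutators. Taking traces shows that the scalar is zero, that is, $a\in\mathfrak p$. So $\mathfrak p$ is the maximal ideal. Hence $D$ has finite length, and $I$ is finite-dimensional.
\end{proof}

\begin{proof}[~of Theorem \ref{thMain}]
If $H$ is of finite type, then $\CC[G/H]$ is a finite-dimensional domain, so it equals $\CC$.

Conversely, let $H$ be epimorphic. By Lemma \ref{leBasic} we may assume that $H$ is connected and solvable, and it suffices to prove that $\dim I_H(\chi)<\infty$ for all $\chi$. We use induction on the dimension of the unipotent radical $R$ of $G$. If $R$ is commutative, a Levi decomposition puts $G$ in the form $G_0\ltimes A$, and the claim follows from Propositions \ref{propAbelian} and \ref{propFinite}.

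Otherwise, let $A$ be the last non-trivial term of the lower central series of $R$. It is normal in $G$ and central in $R$, and $\aA\subset[\rr,\rr]$. Let $G$ act on $I_H(\chi)$ by left translations. The character $\chi$ is trivial on the unipotent group $H\cap A$, so it descends to the epimorphic subgroup $HA/A$ of $G/A$. The space $I_H(\chi)^A$ is the corresponding space $I_{HA/A}(\chi)\subset\CC[G/A]$, which is finite-dimensional by induction. Lemma \ref{leTrace} now proves the first assertion.

Finally, let $G$ be reductive. If $H$ is epimorphic, then Lemma \ref{leBasic}(b) and Proposition \ref{propReductive} give the relation condition. The relation condition implies the cone condition, by Proposition \ref{propLinear} applied to $B_H$. If the cone condition holds and $V_\lambda^H\neq0$, then $(\lambda,0)\in\Gamma$ and so $\lambda=0$. By Lemma \ref{leBasic}(a), $H$ is then epimorphic.
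\end{proof}

\begin{proof}[~of Corollary \ref{corMain}]
(a) Let $\widehat H$ be the group of all elements of $G$ which fix $\CC[G]^H$ pointwise under right translation. Then $\CC[G]^{\widehat H}=\CC[G]^H$, and $\widehat H$ is observable. This means that every finite-dimensional $\widehat H$-module embeds in a finite-dimensional $G$-module (\cite{BHM}, \cite[\S 2]{Gr}). An $H$-fixed vector in a $G$-module is $\widehat H$-fixed. It follows that $\CC[\widehat H/H]=\CC$.

In particular $\widehat H/H$ is connected, so it equals $\widehat H^\circ/(H\cap\widehat H^\circ)$. Theorem \ref{thMain}, applied to $\widehat H^\circ$, shows that $W':=\Ind_H^{\widehat H}W$ is finite-dimensional. Embed $W'$ in a finite-dimensional $G$-module $V$. Then
\[
\Ind_H^GW=\Ind_{\widehat H}^GW'\subset\Ind_{\widehat H}^GV\simeq\CC[G/H]\otimes V .
\]

(b) Choose generators $\lambda_1,\dots,\lambda_q$ of the monoid of dominant weights. The matrix coefficients of the $V_{\lambda_i}$ generate $\CC[G]$, and so they embed $G$ in an affine space. A dominant weight $\lambda$ is a sum of $O(|\lambda|)$ generators. Hence the matrix coefficients of $V_\lambda$ are restrictions of polynomials of degree $O(|\lambda|)$. By the cone condition and the decomposition $\CC[G]=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$, all elements of $I_H(\chi^t)$ are restrictions of polynomials of degree $O(t)$.

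Let $Z\subset G$ be a closed irreducible subvariety of dimension $\dim G/H$ which dominates $G/H$. Restriction to $Z$ is injective on $I_H(\chi^t)$. The polynomials of degree $O(t)$ restrict to a subspace of $\CC[Z]$ of dimension $O(t^{\dim Z})$, which proves the claim.
\end{proof}

\end{document}
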